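# Exponentially many pseudo-Anosov flows representing one face of the Thurston norm ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak showed that a non-fibered face of the Thurston norm ball can be dynamically represented by two inequivalent flows, and asked whether there can be more than two. We show that the number is unbounded on closed hyperbolic 3-manifolds of any prescribed positive first Betti number, and that it can grow exponentially with the volume. For our examples we classify all representing flows without perfect fits: there are exactly $2^n$ up to isotopy. The flows come from a single ideal triangulation with $2^n$ veering structures. No computer calculation is used.

## 1. Introduction

Let $N$ be a closed oriented hyperbolic 3-manifold, and identify $H_2(N;\mathbb R)$ with $H^1(N;\mathbb R)$. For a pseudo-Anosov flow $\phi$ on $N$, let $C(\phi)$ be the cone of classes that are nonnegative on all closed orbits. The flow *dynamically represents* a face $F$ of the Thurston norm ball if $C(\phi)$ is the cone over $F$.

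Two flows are *orbit equivalent* if a homeomorphism takes the oriented orbits of one to those of the other. They are *isotopic* if the homeomorphism can be chosen isotopic to the identity. They are *commensurable* if they have orbit equivalent lifts to finite covers, possibly after reversing time.

### Previous results

Fried [Fr] associated to each fibered face a suspension flow, unique up to isotopy. Mosher [Mo] showed that flows can also represent non-fibered faces. Using the veering census, Parlak [Pa, Theorem 5.2] found non-fibered faces represented by **two** inequivalent flows. Her examples are closed with $b_1=1$, and cusped with $b_1=1,2$. She asked whether a face can be represented by more than two flows, or by infinitely many [Pa, §7.5]. To my knowledge, two is still the best known lower bound.

On closed hyperbolic manifolds, infinitely many is now excluded. Barthelmé–Tsang–Zung [BTZ] proved finiteness for flows without perfect fits, and Gabai–Li [GL] proved it for all pseudo-Anosov flows; see also [BC]. There is also a uniqueness theorem of Landry–Taylor [LT], extending work of Huang. It says that if a finite depth foliation is almost transverse to a flow without perfect fits, then it is almost transverse to no other pseudo-Anosov flow, up to orbit equivalence.

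Manifolds with many flows were constructed by Béguin–Bonatti–Yu, Clay–Pinsky, Bowden–Mann, Béguin–Yu and Baldwin–Sivek–Zung; see the introduction of [GL]. These do not address Parlak's question. They concern toroidal manifolds, rational homology spheres, or Anosov flows on hyperbolic manifolds, and the last have $C(\phi)=\{0\}$.

### New results

**Theorem A.** *Let $g\ge2$ be even, let $1\le b\le 2g+1$, and let $n\ge2$ be even. If $b=1$, any $n\geq1$ is allowed. There is a closed oriented hyperbolic 3-manifold $N$ with*
$$b_1(N)=b,\qquad \operatorname{vol}(N)<15gn,$$
*and a top-dimensional non-fibered face $F$ of its Thurston norm ball, with the following properties.*

1. *The interior of the cone over $F$ contains the class of a norm-minimizing surface of genus $g$.*
2. *$F$ is dynamically represented by $2^n$ pairwise non-isotopic pseudo-Anosov flows $\phi_\epsilon$, $\epsilon\in\{\pm1\}^n$, all without perfect fits.*
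3. *If $\epsilon'\ne\pm\epsilon$, then $\phi_\epsilon$ and $\phi_{\epsilon'}$ are not commensurable. In particular, $F$ is represented by at least $2^{n-1}$ pairwise orbit inequivalent flows.*
4. *Every pseudo-Anosov flow without perfect fits that dynamically represents $F$ is isotopic to some $\phi_\epsilon$.*

Together with [GL], this settles Parlak's question for closed hyperbolic manifolds: the number of flows representing a face is finite but unbounded. It is unbounded even when $H_2(N;\mathbb Z)$ is generated by a surface of genus two. Part (4) concerns only flows without perfect fits. I do not determine whether flows with perfect fits also represent these faces.

There is a cusped counterpart.

**Theorem B.** *For every $n\ge1$ there is a cusped hyperbolic 3-manifold with a triangulation by $10n$ regular ideal tetrahedra that has $2^n$ distinct veering structures, all representing the same top-dimensional non-fibered face. These structures lie in at least $2^n/(240n)$ isomorphism classes.*

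The idea is to drill $n$ curves from distinct fibers of a surface bundle. We triangulate so that the direction of the flow along each drilled curve can be reversed independently. The curves are null-homologous, so reversing them does not change the cone.

Parlak's example of one triangulation with several veering structures [Pa, §4.2] is a precedent for keeping the triangulation fixed. Gluing along equatorial squares appears in Schleimer and Segerman's shearing decomposition. The twisting in §3.4 is the standard layered realization of a Dehn twist, as in Tsang's horizontal surgery.

## 2. Results used

### Veering triangulations

A *veering structure* on an ideal triangulation of an oriented 3-manifold $M$ consists of a colouring $\kappa$ of the edges by $\pm1$ and, in each tetrahedron, a pair of opposite edges called the *bottom* and *top diagonals*. The faces containing the bottom (top) diagonal are the bottom (top) faces. We require:

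* **(V1)** Every triangle is a top face on one side and a bottom face on the other.
* **(V2)** Every edge is a top diagonal exactly once and a bottom diagonal exactly once.
* **(V3)** If a tetrahedron has diagonals $u_0u_1$ and $u_2u_3$, and the ordering $[u_0,u_1,u_2,u_3]$ has orientation sign $\sigma$, then
$$\kappa(u_0u_2)=\kappa(u_1u_3)=\sigma,\qquad \kappa(u_0u_3)=\kappa(u_1u_2)=-\sigma .$$

This is the usual definition, with the two colours written as signs. The *dual graph* $\Gamma$ is directed so that its edges leave tetrahedra through top faces. If $W$ is $M$ or a Dehn filling of $M$, let $C(\Gamma;W)\subset H^1(W;\mathbb R)$ be the cone of classes that are nonnegative on all directed cycles of $\Gamma$.

A triangle in the link of a cusp is *upward* or *downward* according as the corresponding ideal vertex lies on the top or bottom diagonal. Each cusp torus is cut by parallel curves, called *poles*, into annuli, called *ladders*. The ladders consist alternately of upward and of downward triangles. All vertices lie on poles, the vertices of one pole have the same colour, and the two poles of a ladder have opposite colours; see [FG, §2] and [La, §3]. The number of *prongs* of a slope is its geometric intersection number with the union of the cores of the upward ladders.

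**(F1)** [LMT1, Theorems 5.1, 5.12, 5.15]. The cone $C(\Gamma;M)$ is the cone of carried classes. If it is nonzero, it is the cone over a face of the Thurston norm ball of $M$, and we say that the structure *represents* this face. The face is fibered if and only if some carried surface has positive weight on every triangle.

In the next three statements, $N$ is obtained by filling every cusp of $M$ along a slope with at least three prongs.

**(F2)** [La, Theorems A and B]; see also [Pa, §2.5]. The manifold $N$ is hyperbolic. If $C(\Gamma;N)$ is nonzero, it is the cone over a face. A carried surface that caps off with meridian disks gives a norm-minimizing surface in $N$.

**(F3)** (The correspondence of Agol–Guéritaud and Schleimer–Segerman; see [AT, Theorem 5.1], [LMT2, §4], [Ts] and [BTZ, Theorem 5.2].) The manifold $N$ carries a pseudo-Anosov flow $\phi$ without perfect fits whose singular orbits are the filling cores, with the stated numbers of prongs. The veering triangulation is recovered from $\phi$ by the Agol–Guéritaud construction.

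That construction uses only the action of the fundamental group on the bifoliated orbit space. It therefore commutes with finite covers. Moreover, a homeomorphism taking orbits to orbits induces an isomorphism of triangulations that takes diagonals to diagonals and either preserves all colours or reverses all colours.

Call a loop *$\phi$-positive* if some positive power of it is freely homotopic to a positive power of a closed orbit of $\phi$.

**(F4)** [LMT2, §3 and Theorems 5.1, 6.1]. A loop in $N$ is $\phi$-positive if and only if some positive power of it is freely homotopic to a directed cycle of $\Gamma$. In particular, $C(\phi)=C(\Gamma;N)$.

### Flows without perfect fits

Now let $\phi$ be any pseudo-Anosov flow without perfect fits on a closed hyperbolic 3-manifold $N$. Let $\mathcal O_\phi\cong\mathbb R^2$ be the orbit space of its lift to $\mathbb H^3$.

**(F5)** (Fenley [Fe1, Fe2].) The lifted orbits are uniform quasigeodesics. Their endpoints define continuous equivariant maps $e_\phi^\pm:\mathcal O_\phi\to S^2_\infty$. The fibers of $e^+_\phi$ are exactly the stable leaves, and the fibers of $e^-_\phi$ are exactly the unstable leaves. A loop and its inverse are never both $\phi$-positive.

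**(F6)** (A special case of Barthelmé–Frankel–Mann [BFM].) Let $\phi,\psi$ be two such flows on $N$. If the same elements of $\pi_1N$ have fixed points in $\mathcal O_\phi$ and in $\mathcal O_\psi$, then a homeomorphism isotopic to the identity takes the unoriented orbits of $\phi$ to those of $\psi$.

## 3. One triangulation with $2^n$ veering structures

### 3.1. The surface

Let $\Sigma$ be a closed connected oriented surface with a cell decomposition $Q$ into $q$ quadrilaterals. Let $\Sigma^\circ$ be the complement of the vertices. We assume the following; examples appear in §4 and §5.

* **(Q1)** The vertices are black or white, and every edge joins a black vertex to a white one.
* **(Q2)** The two diagonals of each quadrilateral are labelled $0$ and $1$, and the labels alternate around every vertex.
* **(Q3)** If $D_i$ is the union of the diagonals labelled $i$ mod $2$, then the surface $A_i$ obtained by cutting $\Sigma$ along $D_i$ is connected.

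The graph $D_i$ subdivides $Q$ into $2q$ triangles. Each has one side in $D_i$, called a *rail*, and two sides that are edges of $Q$, called *rungs*. Call the corner opposite the rail the apex. By (Q2), the two triangles adjacent to a rung have their apexes at opposite ends of it.

Hence $A_i$ is an annulus triangulated as a zigzag strip. By (Q1), one boundary circle has only black vertices and the other only white vertices. The black and white parts of $D_i$ are disjoint, so **the core $\gamma_i$ of $A_i$ separates $\Sigma$**, with the black vertices on one side and the white vertices on the other. Orient $\gamma_i$ with the black side on its left.

### 3.2. The triangulation

Fix $n\ge1$ and an orientation-preserving automorphism $f$ of $Q$ with $f(D_i)=D_{i+n}$. It may exchange black and white. Put
$$X=\Sigma\times\mathbb R\,/\,(x,t)\sim(f(x),t+n).$$
Let $M$ be obtained from $X$ by deleting the vertical circles through the vertices of $Q$, and the $n$ curves $\gamma_i\times\{i\}$, $0\le i<n$. Call the resulting cusps *vertical* and *horizontal*. On the $i$-th horizontal cusp, let $\mu_i$ be the meridian and let $\lambda_i$ be the oriented push-off of $\gamma_i$ in its fiber.

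Choose continuous functions $\rho_i:\Sigma^\circ\to[0,\frac12]$ that equal $0$ exactly on $D_i$ and $\frac12$ exactly on the edges of $Q$, with $\rho_{i+n}\circ f=\rho_i$. The graphs of the functions $i\pm\rho_i$ divide $M$ into pieces of two kinds.

*Flip tetrahedra.* The region between the graphs of $i+\rho_i$ and $i+1-\rho_{i+1}$ is pinched along the edges of $Q$. Over each quadrilateral it is an ideal tetrahedron. We take its diagonal in $D_i$ as bottom diagonal and its diagonal in $D_{i+1}$ as top diagonal.

*Cone layers.* The region between the graphs of $i-\rho_i$ and $i+\rho_i$ is pinched along $D_i$. After cutting along $D_i$, it is a solid torus with its core and boundary vertices deleted. Its boundary consists of a lower and an upper copy $A_i^-,A_i^+$ of $A_i$, joined along the rails. We triangulate it as the cone on $A_i^-\cup A_i^+$, with an ideal cone point $c$ representing the deleted core. This is *layer $i$*, and it has $4q$ tetrahedra.

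We obtain an ideal triangulation $\mathcal T$ of $M$ with $5qn$ tetrahedra.

### 3.3. The veering structures

Fix $\epsilon=(\epsilon_0,\dots,\epsilon_{n-1})\in\{\pm1\}^n$. In layer $i$, number the vertices of the zigzag consecutively as $v_j$, $j\in\mathbb Z/2q$, travelling in the direction of $\gamma_i^{\epsilon_i}$, with the even vertices on the right. Put
$$r_j=v_{j-1}v_j,\qquad d_j=v_{j-1}v_{j+1},\qquad \Delta_j=(v_{j-1},v_j,v_{j+1}).$$
These are the rungs, rails and triangles. Seen from above, $\Delta_j$ is anticlockwise exactly when $j$ is even. Superscripts $\pm$ denote the copies in $A_i^\pm$.

Let $L_j$ and $U_j$ be the cones on $\Delta_j^-$ and $\Delta_j^+$. Choose their diagonals as in the table below, where each ordering lists the bottom diagonal first and the top diagonal last. Colour the edges by
$$\kappa(d_j)=\kappa(cv_j)=\kappa(r_j^-)=(-1)^j,\qquad \kappa(r_j^+)=-(-1)^j. \tag{1}$$
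In the table, $w$ denotes the fourth vertex of a flip tetrahedron, and edges containing $w$ are omitted.

| Tetrahedron | $[u_0,u_1,u_2,u_3]$ | $u_0u_2,\ u_1u_3$ | $u_0u_3,\ u_1u_2$ |
|---|---|---|---|
| flip below $\Delta_j^-$ | $[v_j,w,v_{j-1},v_{j+1}]$ | $r_j^-$ | $r_{j+1}^-$ |
| $L_j$ | $[v_{j-1},v_j,v_{j+1},c]$ | $d_j,\ cv_j$ | $cv_{j-1},\ r_{j+1}^-$ |
| $U_j$ | $[c,v_{j-1},v_j,v_{j+1}]$ | $cv_j,\ d_j$ | $cv_{j+1},\ r_j^+$ |
| flip above $\Delta_j^+$ | $[v_{j+1},v_{j-1},v_j,w]$ | $r_{j+1}^+$ | $r_j^+$ |

**Lemma 1.** *These data define a veering structure $\mathcal V_\epsilon$ on $\mathcal T$. In layer $i$, rails with black endpoints have colour $\epsilon_i$ and rails with white endpoints have colour $-\epsilon_i$.*

*Proof.* The ordering $[v_{j-1},v_j,v_{j+1},x]$ has sign $(-1)^j$ if $x$ lies above the triangle, and the opposite sign if $x$ lies below it. It follows that all four orderings in the table have sign $(-1)^j$. By (1), the edges in the third column have colour $(-1)^j$ and those in the fourth have colour $-(-1)^j$. This is (V3), provided that the colouring is well defined.

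A diagonal in $D_i$ occurs twice as a rail of $A_i$. By (Q1), both occurrences are on the same boundary circle, so their indices have the same parity. An edge of $Q$ at height $i+\frac12$ occurs once as an upper rung of layer $i$ and once as a lower rung of layer $i+1$. By the first and last rows of the table, both prescriptions equal the colour dictated by (V3) in an adjacent flip tetrahedron. So they agree, whatever the values of $\epsilon_i$ and $\epsilon_{i+1}$.

For (V1), write $c*e$ for the cone on an edge $e$. The faces are as follows.

| | Bottom faces | Top faces |
|---|---|---|
| $L_j$ | $\Delta_j^-,\ c*r_j^-$ | $c*d_j,\ c*r_{j+1}^-$ |
| $U_j$ | $c*d_j,\ c*r_j^+$ | $\Delta_j^+,\ c*r_{j+1}^+$ |

Also, $\Delta_j^-$ is a top face and $\Delta_j^+$ a bottom face of a flip tetrahedron. This proves (V1).

For (V2), there are three kinds of edge.

* The edge $cv_j$ is the top diagonal of $L_{j-1}$ and the bottom diagonal of $U_{j+1}$.
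* A rail is the top diagonal of the flip below it and the bottom diagonal of the flip above it.
* A rung is the top diagonal of one $U$ in the layer below it and the bottom diagonal of one $L$ in the layer above it.

This accounts for all diagonals. Finally, rails on the left have odd endpoints, and hence colour $+1$. The left side is black exactly when $\epsilon_i=1$. ∎

### 3.4. Inserting Dehn twists

This modification is used only to prescribe $b_1$. Suppose two quadrilaterals of $Q$ form a cylinder $C$, being glued to each other along a pair of opposite sides of each. Consider the two flip tetrahedra over $C$ between layers $i$ and $i+1$.

Lift $C$ to a strip of quadrilaterals $x_kx_{k+1}y_{k+1}y_k$, with deck translation $k\mapsto k+2$, and write $e_{k,m}=x_ky_{k+m}$. By (Q2), we may index so that the top diagonals are the edges $e_{k,1}$. Let $T_{k,m}$ be the tetrahedron with bottom diagonal $e_{k+1,m-1}$ and top diagonal $e_{k,m+1}$. The original tetrahedra are $T_{0,0}$ and $T_{1,0}$.

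Stack the rows $m=1$ and $m=2$ on the row $m=0$. The top faces of each row are the bottom faces of the next. The shear that fixes each $x_k$ and sends $y_k$ to $y_{k+2}$ takes the old top triangulation to the new one, and it descends to a Dehn twist of $C$. Use it to attach layer $i+1$. This adds four tetrahedra, and changes $X$ by a Dehn twist in the fiber at height $i+\frac12$.

By (V3), the edges $e_{k,0}$ have a common colour. Give $e_{k,1}$ and $e_{k,2}$ that colour too. The edges $e_{k,3}$ are now rails of layer $i+1$, and keep the colours prescribed there. Since $T_{k,m}$ is an orientation-preserving shear of $T_{k,0}$, condition (V3) holds. Condition (V1) is clear from the stacking. For (V2):

* $e_{k,0}$ is the top diagonal of a $U$ and the bottom diagonal of $T_{k-1,1}$;
* $e_{k,1}$ is the top diagonal of $T_{k,0}$ and the bottom diagonal of $T_{k-1,2}$;
* $e_{k,2}$ is the top diagonal of $T_{k,1}$ and the bottom diagonal of an $L$.

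Thus Lemma 1 remains true. The modification does not depend on $\epsilon$. It can be made simultaneously on cylinders with disjoint interiors or at different heights. We keep the notation $X,M,\mathcal T,\mathcal V_\epsilon$ for the result.

### 3.5. Cones and prongs

Let $\Gamma_\epsilon$ be the dual graph of $\mathcal V_\epsilon$. Let $S\cong\Sigma^\circ$ be the union of the triangles $\Delta_j^+$ of layer $0$. This surface is carried by every $\mathcal V_\epsilon$. Let $\eta\in H^1(M;\mathbb R)$ be its dual class.

**Lemma 2.**

(a) *A directed cycle of $\Gamma_\epsilon$ on which $\eta$ vanishes is freely homotopic to a positive power of some $\lambda_i^{\epsilon_i}$. Each $\lambda_i^{\epsilon_i}$ is freely homotopic to a directed cycle.*

(b) *Let $W$ be $M$, or a Dehn filling of $M$ over which $\eta$ extends. If every $\lambda_i$ vanishes in $H_1(W;\mathbb R)$, then $C(\Gamma_\epsilon;W)$ is independent of $\epsilon$ and contains $\eta$ in its interior.*

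*Proof.* Layer $i$ contains two directed cycles
$$\cdots\to L_j\to L_{j+1}\to\cdots,\qquad \cdots\to U_j\to U_{j+1}\to\cdots,$$
which we call *rings*. Both are freely homotopic to $\lambda_i^{\epsilon_i}$.

Arrange the tetrahedra in a cyclic sequence of rows: the $L$'s of layer $0$, the $U$'s of layer $0$, the rows of flips above them, the $L$'s of layer $1$, and so on. Every edge of $\Gamma_\epsilon$ outside the rings moves forward in this sequence, and the only way to pass the $U$'s of layer $0$ is to cross $S$. All crossings of $S$ are positive. Hence a directed cycle on which $\eta$ vanishes stays in one ring. This proves (a).

The graphs $\Gamma_\epsilon$ and $\Gamma_{\epsilon'}$ differ only by reversing some rings. Given a directed cycle of $\Gamma_\epsilon$, replace each of its reversed edges by the complementary path in that edge's ring. The result is a directed cycle of $\Gamma_{\epsilon'}$. It has the same class in $H_1(W;\mathbb R)$, because the rings are null-homologous there. So the cones agree.

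Finally, the cone is defined by the finitely many embedded directed cycles. By (a), each of these either pairs positively with $\eta$ or is zero in $H_1(W;\mathbb R)$. Hence $\eta$ is an interior point. ∎

**Lemma 3.** *For every $\epsilon$, the slope $p\mu_i+\lambda_i$ has $|p|$ prongs. If $v$ is a vertex of $Q$ of valence $2m$, then the loop around $v$ in a fiber has $m$ prongs.*

*Proof.* The point $c$ lies on the top diagonal of each $L_j$ and on the bottom diagonal of each $U_j$. So the $i$-th horizontal cusp has just one upward ladder, a copy of $A_i^-$, with core $\lambda_i$. This gives the first claim.

Push the loop around $v$ into the row of flip tetrahedra immediately above $S$. It passes through $2m$ cusp triangles, which are alternately upward and downward by (Q2). In each it runs between the two vertices corresponding to edges of $Q$. These have opposite colours by (V3), so the loop crosses a ladder from one pole to the other. Consecutive ladders crossed have opposite types, so the loop never turns back. It therefore crosses upward ladders $m$ times, always in the same direction. ∎

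## 4. Proof of Theorem B

Let $\Sigma$ be the double of a square, with vertices $1,2,3,4$ in cyclic order, and let $1,3$ be black. Give the label $0$ to the front diagonal $13$ and the back diagonal $24$, and the label $1$ to the other two. Conditions (Q1) and (Q2) hold. Each $D_i$ is a pair of disjoint arcs, so (Q3) holds.

If $n$ is odd, let $f$ be a quarter turn of the square, which exchanges the labels. If $n$ is even, let $f$ be the half turn about the axis through the midpoints of the edges $12$ and $34$, which preserves the labels. Insert no twists.

The triangulation has $10n$ tetrahedra. Every edge has degree six: an edge $cv_j$ meets three $L$'s and three $U$'s, while a rail or rung meets two $L$'s, two $U$'s and two flips. So regular ideal tetrahedra give a complete hyperbolic structure on $M$.

Let $m_k\in H_1(M)$ be the class of the anticlockwise loop around vertex $k$. The surface $S$ gives $m_1+m_2+m_3+m_4=0$. The monodromy gives $m_1=m_2$ and $m_3=m_4$. The black side of $\gamma_i$ gives $\lambda_i=m_1+m_3$. Hence $2\lambda_i=0$.

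By Lemma 2 and (F1), all the $\mathcal V_\epsilon$ represent the same top-dimensional face. A surface with positive weight on every triangle would pair positively with a ring. This is impossible because rings are rationally null-homologous, so the face is not fibered.

The $2^n$ structures are distinct because their rings are directed differently. An isomorphism between two of them is an automorphism of $\mathcal T$. An automorphism is determined by its restriction to one tetrahedron, so there are at most $24\cdot10n$ of them. This gives the stated bound. ∎

## 5. The closed examples

### 5.1. The fiber

Let $g\ge2$ be even. Take a regular $4g$-gon with centre $o$ and corners $z_j$, $j\in\mathbb Z/4g$, and identify opposite sides by translation. The result $\Sigma$ has genus $g$. The corners become a single vertex, which we colour black. Colour $o$ white.

The edges of $Q$ are the radii $R_j=oz_j$. Its $2g$ quadrilaterals $Q_j$, $j\in\mathbb Z/2g$, are the unions of the triangles $oz_jz_{j+1}$ and $oz_{j+2g}z_{j+2g+1}$. Give the black diagonal $z_jz_{j+1}$ of $Q_j$ the label $j$ mod $2$, and give the white diagonal the other label. Conditions (Q1) and (Q2) hold, and both vertices have valence $4g$.

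To check (Q3), let $j\equiv i$ mod $2$. The zigzag for $D_i$ passes successively through the rungs
$$R_j,\quad R_{j+1},\quad R_{j+2g+2}.$$
Since $g$ is even, $\gcd(2g+2,4g)=2$. So a single zigzag contains every rung, as required.

The quadrilaterals $Q_{j-1}$ and $Q_j$ are glued along $R_j$ and $R_{j+2g}$ to form a cylinder $C_j$. Cylinders whose indices have the same parity have disjoint interiors. Let $\delta_j$ be the core of $C_j$.

Let $s_j\in H_1(\Sigma;\mathbb R)$ be the class of the white diagonal that leaves the polygon through the side $z_jz_{j+1}$. Then $s_0,\dots,s_{2g-1}$ is a basis, and $s_{j+2g}=-s_j$. With a suitable orientation, $\delta_j=s_j-s_{j-1}$. Since $\delta_1+\dots+\delta_{2g}=-2s_0$, the classes $\delta_1,\dots,\delta_{2g}$ also form a basis.

### 5.2. The manifold

If $n$ is even, take $f=\mathrm{id}$ and put $t=2g+1-b$. Insert twists along $C_1,\dots,C_t$, at height $\frac12$ for odd indices and at height $\frac32$ for even indices.

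The monodromy of $X$ is then a product of one Dehn twist, of some sign, about each of $\delta_1,\dots,\delta_t$. Each twist changes a homology class by a multiple of its own $\delta_j$. By linear independence, the product fixes a class exactly when each factor does, that is, when the class has zero intersection with $\delta_1,\dots,\delta_t$. Hence
$$b_1(X)=1+(2g-t)=b.$$

If $n$ is odd, so that $b=1$, let $f$ be the rotation $z_j\mapsto z_{j+1}$, which exchanges the labels, and insert no twists. Since $f^{2g}$ acts as $-I$ on $H_1(\Sigma)$, we again have $b_1(X)=b$.

Put $p_i=2g+1+i$ for $0\le i<n$. Define **$N$ to be the result of surgery on the curves $\gamma_i\subset X$ with slopes $p_i\mu_i+\lambda_i$.**

Thus $N$ is a Dehn filling of $M$ that does not depend on $\epsilon$. By Lemma 3, the two vertical slopes have $2g\ge4$ prongs, and the horizontal slopes have $p_i$ prongs. By (F2), $N$ is hyperbolic. By (F3), each $\mathcal V_\epsilon$ gives a pseudo-Anosov flow $\phi_\epsilon$ on $N$ without perfect fits.

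The triangulation has $10gn+4t\le14gn$ tetrahedra if $n$ is even, and $10gn$ if $n$ is odd. Volume decreases under Dehn filling, and a hyperbolic ideal tetrahedron has volume less than $1.02$. Hence $\operatorname{vol}(N)<15gn$.

### 5.3. Proof of Theorem A(1) and (2)

Let $E$ be the exterior of the curves $\gamma_i$ in $X$. These curves are separating and lie in distinct fibers, so each $\lambda_i$ bounds a subsurface of its fiber in $E$. With real coefficients, the surgery relation $p_i\mu_i+\lambda_i=0$ is therefore just $\mu_i=0$. So $H_1(N;\mathbb R)=H_1(X;\mathbb R)$. In particular, $b_1(N)=b$ and every $\lambda_i$ is null-homologous in $N$.

The surface $S$ caps off to a closed surface $\hat S\subset N$ of genus $g$. Its dual class extends $\eta$, and it is norm-minimizing by (F2). By Lemma 2, (F2) and (F4), all the flows $\phi_\epsilon$ dynamically represent one top-dimensional face $F$, whose cone contains $[\hat S]$ in its interior.

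Suppose $F$ were fibered. Then $\hat S$ would be a fiber of $N$ [Th], so the manifold $Y$ obtained by cutting $N$ along $\hat S$ would be a product. Isotope $\hat S$ in $E$ to a fiber of $X$. Intersection with the subsurface bounded by $\lambda_0$ takes the value $\pm1$ on $\mu_0$, and vanishes on all other $\mu_i$, on all $\lambda_i$, and on $H_1(\hat S)$. It induces a surjection
$$H_1(Y;\mathbb Z)\to\mathbb Z/p_0$$
that vanishes on $H_1(\partial Y;\mathbb Z)$. This is impossible for a product, so $F$ is not fibered.

By Lemma 2(a) and (F4), $\lambda_i^{\epsilon_i}$ is $\phi_\epsilon$-positive. By (F5), its inverse is not. So the isotopy class of $\phi_\epsilon$ determines $\epsilon$. ∎

### 5.4. Proof of Theorem A(3)

Suppose $\phi_\epsilon$ and $\phi_{\epsilon'}$ are commensurable. By (F3), there is an isomorphism $H$ between connected finite covers of $\mathcal V_\epsilon$ and $\mathcal V_{\epsilon'}$ that multiplies all colours by one sign $\sigma$. It preserves the number of prongs of the singular orbit corresponding to each cusp.

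These numbers are unchanged in covers of $N$, and $2g,p_0,\dots,p_{n-1}$ are distinct. So $H$ takes vertical cusps to vertical cusps and, for each $i$, takes the tetrahedra over layer $i$ to tetrahedra over layer $i$.

In such a tetrahedron, consider the face opposite $c$. By (1), its rail is its only side whose two endpoints are joined to $c$ by edges of the same colour. Therefore $H$ takes rails of layer $i$ to rails of layer $i$, and takes rungs to rungs.

In either cover, the vertical cusps and the rungs form a connected graph. Indeed, adjacent tetrahedra share a vertical ideal vertex, and the vertical vertices of any one tetrahedron are joined by paths of rungs. For the tetrahedra $T_{k,m}$, use the rungs $x_lx_{l+1}$, $y_ly_{l+1}$ and $e_{l,0}$ in the lifted strip.

By (Q1), this graph is bipartite, with the black and white cusps as its two parts. Hence $H$ either preserves both parts or exchanges them. Put $\tau=1$ or $-1$ accordingly. The last sentence of Lemma 1 now gives $\epsilon_i'=\sigma\tau\epsilon_i$ for every $i$. Thus $\epsilon'=\pm\epsilon$. ∎

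## 6. Classification

Part (4) follows from a general rigidity criterion. Its proof rests on Fenley's description of the endpoint maps. The sets $Z^\pm$ below are the *zippers* studied by Calegari and Loukidou [CL].

**Proposition 4.** *Let $\phi,\psi$ be pseudo-Anosov flows without perfect fits on a closed hyperbolic 3-manifold $N$. Suppose there is no $a\in\pi_1N$ such that $a$ is $\psi$-positive and $a^{-1}$ is $\phi$-positive. Then $\phi$ and $\psi$ are isotopic.*

*Proof.* Put $Z^\pm_\phi=e^\pm_\phi(\mathcal O_\phi)$, and define $Z^\pm_\psi$ likewise. These subsets of $S^2_\infty$ are connected. They are nonempty and $\pi_1N$-invariant, so they are dense.

**Step 1: $Z_\phi^-\cap Z_\psi^+=\emptyset$.** Both flows are transitive [Mo], so they have Markov partitions [Br]. These give finite directed graphs $G_\phi,G_\psi$ mapping to $N$ with two standard properties. Every directed cycle is positive for the corresponding flow. Also, every lifted orbit fellow-travels a lifted directed path, in the same direction.

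Suppose $z\in Z_\phi^-\cap Z_\psi^+$. A forward ray of $\psi$ and a backward ray of $\phi$ are then quasigeodesics ending at $z$, so they are a bounded Hausdorff distance apart. We obtain a forward path $x_0,x_1,\dots$ in the lift of $G_\psi$ and a backward path $y_0,y_1,\dots$ in the lift of $G_\phi$, both tending to $z$. There are indices $m(k)\to\infty$ for which $d(x_k,y_{m(k)})$ is bounded.

Pairs of vertices within a given distance fall into finitely many $\pi_1N$-orbits. So there are $k<l$ with $m(k)<m(l)$, and $a\in\pi_1N$, such that
$$ax_k=x_l,\qquad ay_{m(k)}=y_{m(l)}.$$
Then $a$ is represented by a directed cycle of $G_\psi$, and $a^{-1}$ by a directed cycle of $G_\phi$. This contradicts the hypothesis.

**Step 2: $Z_\phi^+\subset Z_\psi^+$ and $Z_\psi^-\subset Z_\phi^-$.** Let $z=e_\phi^+(x)$, and choose a properly embedded line $\ell\subset\mathcal O_\phi$ in the stable leaf of $x$. Each unstable leaf meets $\ell$ at most once, so $e_\phi^-|_\ell$ is injective by (F5). It omits $z$, because a quasigeodesic has distinct endpoints.

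As $y\in\ell$ leaves every compact subset of $\mathcal O_\phi$, the orbit $y$ leaves every compact subset of $\mathbb H^3$. The orbits are uniform quasigeodesics, so the two endpoints of $y$ approach each other. That is, $e_\phi^-(y)\to z$. Therefore
$$J=e_\phi^-(\ell)\cup\{z\}$$
is a Jordan curve.

The set $Z_\psi^+$ is connected and dense, so it meets $J$. By Step 1 it misses $J\setminus\{z\}$. Hence $z\in Z_\psi^+$. The second inclusion follows by the same argument, using an unstable line of $\psi$ and the connected dense set $Z_\phi^-$.

**Step 3: comparison of closed orbits.** Suppose $a\ne1$ fixes $x\in\mathcal O_\phi$. Then it fixes $e^+_\phi(x)$, which lies in $Z_\psi^+$. By (F5), $a$ preserves a stable leaf of $\psi$. A leaf with nontrivial stabilizer contains a unique lifted closed orbit, so $a$ fixes a point of $\mathcal O_\psi$. The converse follows in the same way from $Z_\psi^-\subset Z_\phi^-$.

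By (F6), a homeomorphism isotopic to the identity takes the orbits of $\phi$ to those of $\psi$. It either preserves the direction of every orbit or reverses the direction of every orbit. The hypothesis excludes the second possibility. ∎

**Proof of Theorem A(4).** Let $\psi$ be a pseudo-Anosov flow without perfect fits that represents $F$. We use only that $\eta\in C(\psi)$. By (F5), for each $i$ we can choose $\epsilon_i$ so that $\lambda_i^{-\epsilon_i}$ is not $\psi$-positive.

Suppose $a$ is $\psi$-positive and $a^{-1}$ is $\phi_\epsilon$-positive. Since $\eta$ belongs to both $C(\psi)$ and $C(\phi_\epsilon)$, we have $\eta(a)=0$. By (F4) and Lemma 2(a), a positive power of $a^{-1}$ is conjugate to a positive power of some $\lambda_i^{\epsilon_i}$. Then $\lambda_i^{-\epsilon_i}$ is $\psi$-positive, contrary to the choice of $\epsilon_i$.

So no such $a$ exists, and Proposition 4 shows that $\psi$ is isotopic to $\phi_\epsilon$. ∎
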